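# Determining the transverse and longitudinal spectra of $\phi$, $\rho$, $K^*$ and $K_1$ mesons when the efficiencies and decay couplings are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract**

Decay angles distinguish the transverse and longitudinal modes of a spin-1 meson in nuclear matter, provided the probability of recording the decay products is known. We remove this proviso, allowing each daughter an arbitrary unknown efficiency that depends on its three-momentum. For $K^*\to K\pi$ and $K_1\to K\pi\pi$, the distribution recorded in any open region of phase space still fixes the longitudinal fraction at every accepted mass and momentum. The same holds for $\phi\to K^+K^-$, $\rho\to\pi\pi$ and $\phi\to e^+e^-$, except for one family of distributions that we find explicitly. The two spectra are left undetermined only by a common exponential factor, which does not move their poles. For the $K_1$, neither a decay Lagrangian nor the polarization of an intermediate vector meson is needed. For this meson we also derive a closed formula that allows for absorption depending on the decay point, and an estimator that uses all events.

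## 1. Introduction

How much of a hadron's mass comes from chiral symmetry breaking can be tested in nuclei, where the symmetry is partially restored [1]. The $\phi$ meson and the chiral partners $K^*$ and $K_1$ are suitable probes because they are comparatively narrow [2]. A moving spin-1 meson, however, has different transverse and longitudinal masses [3,4], and the predictions for them disagree. For the $\phi$, QCD sum rules give a momentum-dependent transverse mass [4], whereas a recent kaon-loop calculation gives a constant one [5]. The J-PARC E16 experiment has reported its first $\phi\to e^+e^-$ data [6], and E88 is to study $\phi\to K^+K^-$.

Park, Sako, Aoki, Gubler and Lee showed how the modes can be isolated through two-body decay angles [7–9]. For the $K_1$ they adopted a contact Lagrangian and found that the polarization of the daughter $\rho$ or $K^*$ must also be measured. Their method takes the true angular distribution as input. As they point out, slow leptons are lost in the spectrometer and hadrons interact on leaving the nucleus. Detector losses can imitate a polarization [10], and kaon final-state interactions obscure the mass shift [11].

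Efficiencies are normally taken from simulations or from mixed events [12]. The work closest to ours is the calibration of slow pions in $D^*\to D\pi$, used by BaBar following CLEO [13]. There, a parametrized function of the pion momentum is fitted by exploiting the known form of the helicity-angle distribution. To our knowledge, it has not been established whether the data determine the polarization when all daughters have arbitrary efficiencies.

We settle this question for every channel of Ref. [9]. The polarization is always determined for the $K^*$ and the $K_1$. For two daughters of equal mass it is determined outside an explicit exceptional family. The $K_1$, which was the hardest case in Ref. [9], turns out to be the most favorable one.

Sec. 2 fixes the notation and assumptions. Sec. 3 gives the results for each decay, Sec. 4 treats a finite sample of $K_1$ decays, and Sec. 5 concludes. The proofs are in the appendices.

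## 2. General configuration of the decaying meson and the recorded distribution

Let the daughters have masses $m_i>0$ and momenta $p_i=(E_i,\mathbf p_i)$ in the rest frame of the nucleus. We define

$$
q=\sum_ip_i=(\omega,\mathbf q),\quad M^2=q^2,\quad v=\frac{|\mathbf q|}{\omega},\quad x_i=\frac{p_i\cdot q}{M^2},\quad k_i=p_i-x_iq. \tag{1}
$$

In the meson rest frame $k_i=(0,\mathbf k_i)$, and the $z$ axis points along $\mathbf q$. The mesons are described by a spectrum $S(q)$ and a spin density matrix $\rho(q)$. We use Cartesian components, for which $\rho_{zz}=\rho_{00}$. The longitudinal and transverse spectra are $S_L=S\rho_{00}$ and $S_T=S(1-\rho_{00})$.

Per unit invariant phase space, the decay distributions are [9,14]

$$
W_{PP}=3S\,\hat{\mathbf k}\cdot\rho\,\hat{\mathbf k},\qquad
W_{ee}=\frac{3S}{3-\beta^2}\left(1-\beta^2\,\hat{\mathbf k}\cdot\rho\,\hat{\mathbf k}\right), \tag{2}
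$$

$$
W_{K\pi\pi}=3S\sum_{a,b}\rho_{ab}J_aJ_b^*,\qquad \mathbf J=F_1\mathbf k_1+F_2\mathbf k_2. \tag{3}
$$

Here $\hat{\mathbf k}=\mathbf k_1/|\mathbf k_1|$, and $\beta^2=1-4m^2/M^2$ for two daughters of mass $m$. The $F_i$ are arbitrary complex functions of $q$ and of the Dalitz variables $x_1,x_2$. They are normalized so that $|\mathbf J|^2$ averages to one over the Dalitz plot. Eq. (3) thus includes $S$ and $D$ waves, finite widths, $\rho K$–$K^*\pi$ interference and nonresonant decay.

The recorded distribution is

$$
N=W\prod_i\varepsilon_i(\mathbf p_i). \tag{4}
$$

It is known on a connected open region $U$ of phase space, which may be small. We exclude from $U$ the threshold, collinear three-body decays and $\mathbf q=0$.

The functions $S$, $\rho$, $F_i$ and $\varepsilon_i$ are all unknown. We assume that they are smooth, that $S$ and $\varepsilon_i$ are positive, that $\mathbf J\neq0$, and that $\rho$ is positive definite. Then $W>0$ for every orientation of the decay.

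## 3. $\phi$, $\rho$, $K^*$ and $K_1$ decays with unknown efficiencies

At a single value of $q$, a two-body distribution says nothing about $\rho_{00}$, because $\varepsilon_1$ can be any positive function of $\hat{\mathbf k}$. The same $\varepsilon_i$ must, however, serve for all neighboring $q$. This turns out to be sufficient.

**Result 1.** *Let $(W,\varepsilon_i)$ and $(W',\varepsilon_i')$ satisfy the assumptions of Sec. 2 and give the same $N$ on $U$. For a two-body decay with $m_1=m_2$, suppose also that there is no open set of $q$ on which*

$$
W=\Phi(q)\,(\alpha+c\cdot p_1)(\alpha+c\cdot p_2) \tag{5}
$$

*with a real constant $\alpha$ and a real constant four-vector $c$. Then there are a constant $C$ and a constant four-vector $b$ such that*

$$
W'=Ce^{b\cdot q}\,W \tag{6}
$$

*for all orientations of every decay in $U$. In particular, $\rho_{00}'(q)=\rho_{00}(q)$.*

The conclusion cannot be strengthened, since the factor $e^{b\cdot q}$ is compensated by $\varepsilon_i\to\varepsilon_ie^{-b\cdot p_i}$. This factor is common to both modes and has no zeros or singularities in $\omega$. It therefore leaves the pole masses and widths unchanged.

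The starting point of the proof is simple. Let $X_i$ be any Lorentz generator acting on $p_i$ alone. Then

$$
X_iX_j\ln N=X_iX_j\ln W\qquad(i\neq j), \tag{7}
$$

so these mixed derivatives are free of the efficiencies. The task is to show that they determine $W$, although they also contain the unknown derivatives of $S$ and $\rho$.

### 3.1. $V\to PP$

At fixed $q$, Eq. (7) is a rational function of $\hat{\mathbf k}$ with denominator $W^2$. Its singularities at complex angles locate the zeros of $W$, and these zeros fix $\mathrm{Re}\,\rho$. The argument can fail only if the singularities cancel. Appendix A shows that cancellation on an open set of $q$ is impossible for $m_1\neq m_2$, and forces Eq. (5) for $m_1=m_2$. Hence $K^*\to K\pi$ has no exception.

For $\phi\to K^+K^-$ and $\rho\to\pi\pi$ the exception is real. If Eq. (5) holds on $U$, its two linear factors can be moved into the efficiencies, and the data cannot be distinguished from those of an unpolarized source.

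To see what this means for a mass splitting, let $\rho$ be diagonal in helicity. Symmetry about $\mathbf q$ then requires $\mathbf c\times\mathbf q=0$ on an open set, so $\mathbf c=0$. Eq. (5) becomes

$$
W\propto1-\beta^2\zeta^2\cos^2\theta,\qquad \zeta=\frac{c^0|\mathbf q|}{2\alpha+c^0\omega}, \tag{8}
$$

where $\cos\theta=\hat k_z$. Comparison with Eq. (2) gives

$$
\frac{S_L}{S_T}=\frac{1-\beta^2\zeta^2}{2}. \tag{9}
$$

At fixed $\mathbf q$, this is a rational function of $\omega$ whose poles are all real. A longitudinal resonance pole that is absent from $S_T$ would instead give a pole off the real axis. For diagonal $\rho$, two Breit–Wigner shapes differing in mass or width are therefore never exceptional, and no efficiencies of the form (4) can conceal their splitting.

### 3.2. $V\to e^+e^-$

The distribution $W_{ee}$ is also a positive quadratic form in $\hat{\mathbf k}$, so Appendix A applies unchanged. For diagonal $\rho$, Eq. (8) now corresponds to

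$$
\frac{S_L}{S_T}=\frac{1+(2-\beta^2)\zeta^2}{2(1-\zeta^2)}. \tag{10}
$$

Its poles are again real, and the same conclusion follows.

Leptons leave the nucleus essentially undisturbed, so the sum over decay points inside and outside the nucleus retains the form (2). Single-lepton trigger thresholds and momentum-dependent tracking losses are covered by Eq. (4). The forward and backward directions need not belong to $U$.

### 3.3. $A\to PPP$

We consider $K_1\to K\pi\pi$ without selecting an intermediate state. Let $\mathbf n$ be the unit normal to the decay plane, with $n_z=\cos\theta_n$. Its use as a spin analyzer is due to Berman and Jacob [15].

Averaging $J_aJ_b^*$ over rotations about $\mathbf n$ gives $\frac12|\mathbf J|^2(\delta_{ab}-n_an_b)$, plus a term odd in $\mathbf n$. Define $w=2-5\cos^2\theta_n$. Its averages over orientations are $\overline w=\frac13$ and $\overline{wn_an_b}=\frac13\delta_{ab}-\frac23\delta_{az}\delta_{bz}$. At each Dalitz point, and for any $F_i$, we therefore have

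$$
\overline{wW}=S_L|\mathbf J|^2,\qquad \overline{(1-w)W}=S_T|\mathbf J|^2. \tag{11}
$$

One Dalitz point gives $\rho_{00}$, and the whole plot gives $S_L$ and $S_T$.

Eq. (11) requires the true $W$. To recover it from $N$, we use the inversion $\mathbf k_i\to-\mathbf k_i$, which acts on the laboratory momenta as

$$
\Pi_qp_i=2x_iq-p_i. \tag{12}
$$

An event and this mirror image have the same $W$, so any difference between their recorded rates comes from the efficiencies. Appendix B shows that a product of three single-particle factors can be mirror symmetric only if it equals $Ce^{b\cdot q}$. This leads to Result 1.

The proof uses only that $W$ is positive, even and polynomial in the $\mathbf k_i$ at each Dalitz point. Eq. (6) therefore also holds for a coherent mixture of $K_1(1270)$ and $K_1(1400)$, and for $\phi\to\pi^+\pi^-\pi^0$.

### 3.4. $A\to PPP$ with absorption depending on the decay point

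Nuclear absorption need not factorize. All daughters start from the same point $\mathbf r$, and the spectra themselves depend on the density there. We therefore replace Eq. (4) by

$$
N=\prod_i\varepsilon_i(\mathbf p_i)\int d^3r\;\tau(\mathbf r;q;E_1,E_2,E_3)\,W(\mathbf r). \tag{13}
$$

Here $W(\mathbf r)$ contains the local $S$ and $\rho$ and a common current $\mathbf J$. The positive weight $\tau$ is smooth and otherwise arbitrary. It includes any distribution of decay points and eikonal attenuation along $\mathbf q$, with any density profile and any energy-dependent cross sections. In this subsection we take the whole decay phase space to be accepted.

With $\xi_i=E_i/\omega$, define

$$
\bar S_{L,T}(q,\xi)=\int d^3r\;\tau\,S_{L,T}(\mathbf r,q). \tag{14}
$$

Both modes are averaged with the same weight, so absorption alone cannot move $\bar S_L/\bar S_T$ away from the unpolarized value $1/2$. Let $\bar N(\xi_1,\xi_2,x_1,x_2)$ be the average of $N/\prod_i\varepsilon_i$ over rotations about $\mathbf q$ and reflections in planes containing $\mathbf q$.

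**Result 2.** *At each $q$, with all right-hand sides evaluated at $\xi=x$,*

$$
\frac{\bar S_L}{\bar S_T}=\frac12-\frac{v^2}{4M^2}\sum_{i,j=1}^2\mathbf k_i\cdot\mathbf k_j\,\frac{\partial^2\ln\bar N}{\partial\xi_i\,\partial x_j}, \tag{15}
$$

$$
\frac{\partial\ln|\mathbf J|^2}{\partial x_j}=\frac{\partial\ln\bar N}{\partial x_j},\qquad \bar S_T=\frac{2\bar N}{3|\mathbf J|^2}. \tag{16}
$$

*If $\rho$ is diagonal in helicity, Eq. (15) does not require the true $\varepsilon_i$. Any choice that makes $N/\prod_i\varepsilon_i$ symmetric under rotations about $\mathbf q$, for all $q$, gives the same ratio.*

Together with the normalization of $\mathbf J$, these equations give both spectra without knowledge of $\tau$ or $F_i$. They are derived in Appendix C.

## 4. Treatment of a finite sample using mirror events

Derivatives of a measured distribution are noisy. For Eq. (4) there is a method that uses every $K_1$ event, if all orientations are accepted in the chosen bin of $q$.

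Write $\mathcal E=\prod_i\varepsilon_i=e^{\eta\cdot h}$, where $h$ is a finite list of single-particle functions and $\eta$ is a list of unknown coefficients. Combinations equal to $\text{const}+b\cdot q$ are omitted, since they only reweight $q$ within the bin. Let $h_\pm$ and $\mathcal E_\pm$ denote the even and odd parts under Eq. (12).

Given that an event is either $p$ or $\Pi_qp$, the probability that it is $p$ equals $e^{\eta\cdot h_-}/[2\cosh(\eta\cdot h_-)]$. The distribution $W$ has cancelled. This is an instance of conditional likelihood [16], and it leads us to maximize the concave function

$$
\ell(\eta)=\sum_{\rm events}\left[\eta\cdot h_--\ln\cosh(\eta\cdot h_-)\right]. \tag{17}
$$

The information per event is $I=\langle h_-h_-^T/\cosh^2(\eta\cdot h_-)\rangle$, where the brackets average over recorded events. It is positive definite by Appendix B-2. With the fitted $\eta$, we estimate

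$$
\hat\rho_{00}=\frac{\sum_{\rm events}w/\mathcal E_+}{\sum_{\rm events}1/\mathcal E_+}. \tag{18}
$$

For a large number $\mathcal N$ of independent events, this converges to the bin average of $\rho_{00}$. Its asymptotic variance is

$$
\mathcal N\,\mathrm{Var}\,\hat\rho_{00}=\frac{\langle\psi^2\rangle+g^TI^{-1}g}{\langle1/\mathcal E_+\rangle^2},\qquad
\psi=\frac{w-\rho_{00}}{\mathcal E_+},\quad g=\Big\langle\frac{\partial\psi}{\partial\eta}\Big\rangle. \tag{19}
$$

The term $g^TI^{-1}g$ is the cost of not knowing the efficiency.

As an example, take a narrow bin of unpolarized mesons and fit $\varepsilon_1=\exp(\eta_1E_1+\eta_2E_1^2)$ when the true efficiency is flat. Appendix D gives

$$
\mathcal N\,\mathrm{Var}\,\hat\rho_{00}=\frac{20}{9}\left(1+\frac{v^2\langle\mathbf k_1^2\rangle}{60\,\sigma^2}\right), \tag{20}
$$

where $\sigma^2$ is the variance of the rest-frame energy $Mx_1$, weighted with $\mathbf k_1^2$. The cost vanishes for slow mesons, which are the ones relevant to chiral restoration. For the illustrative inputs $\langle\mathbf k_1^2\rangle^{1/2}=300$ MeV, $\sigma=60$ MeV and $v=0.5$, it is about 10% in variance.

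## 5. Summary and Conclusions

Separating the transverse and longitudinal modes does not require prior knowledge of the single-particle efficiencies. For the chiral partners $K^*$ and $K_1$, the recorded events fix the decay distribution up to $Ce^{b\cdot q}$. For $\phi$ and $\rho$ decays into two particles, the only further ambiguity is the family (5). For the $K_1$, the separation holds for any decay current and extends to the correlated absorption of Eq. (13).

These statements assume a background-subtracted signal of definite spin and parity, with daughters that are either lost or recorded at their original momenta. They do not cover elastic rescattering, interference with other partial waves, or decay vertices containing the four-velocity of the medium, such as the mean-field term of Ref. [5]. For two-body decays we have proved uniqueness but have not computed the attainable precision, which must deteriorate near the family (5) or when $U$ is small. Within these limits, a measured splitting of the two modes can be checked independently of a simulation of the losses.

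## Appendix A. Two-body decays

Put $x=x_1$ and $k=k_1$. Then

$$
p_1=xq+k,\qquad p_2=(1-x)q-k,\qquad x=\frac12+\frac{m_1^2-m_2^2}{2M^2}\in(0,1).
$$

Both distributions in Eq. (2) have the form $W=A_{\mu\nu}(q)k^\mu k^\nu$. The matrix $A$ is real and symmetric, obeys $Aq=0$, and is positive definite on the space $q^\perp$ orthogonal to $q$.

### A-1. Zeros of the angular distribution

Fix $q$ and suppose that $W$ is anisotropic. Let $Z$ be its zero set on the complex sphere of fixed $k^2$. This set is a double cover of the projective conic $kAk=0$, with the points $k^2=0$ removed. The two sheets are exchanged by $k\to-k$.

If $A$ has three distinct eigenvalues $a_i$, the removed points satisfy

$$
k_x^2:k_y^2:k_z^2=(a_2-a_3):(a_3-a_1):(a_1-a_2)
$$

in its principal axes. These are four distinct, hence transverse, intersections of two conics. The cover is branched there, so $Z$ is irreducible.

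If exactly two eigenvalues coincide, then

$$
W=W_0(q)\left[1-(u\cdot k)^2\right],\qquad u\cdot q=0, \tag{A.1}
$$

with $u\neq0$ real or purely imaginary. Now $Z$ consists of the two conics $C_\pm$ given by $u\cdot k=\pm1$. They are nondegenerate because $W>0$ on the symmetry axis.

In both cases, a quadratic form that vanishes on one component of $Z$ vanishes on all of $Z$, because it is even. It then vanishes on the cone $kAk=0$ and is proportional to $W$.

### A-2. Condition for an ambiguity

Let $O$ be the open set of accepted $q$ at which $W$ is anisotropic and $W'$ is not proportional to $W$. Eq. (7) gives

$$
W'^2\left(W\,X_1X_2W-X_1W\,X_2W\right)=W^2\left(W'X_1X_2W'-X_1W'\,X_2W'\right). \tag{A.2}
$$

At fixed $q$ this is a polynomial identity in $k$. It holds on an open part of the real sphere, and hence on the complex sphere.

For $q\in O$, the form $W'$ does not vanish identically on any component of $Z$. Thus $X_1W\,X_2W=0$ on $Z$ for all pairs of generators. On each irreducible component, either all $X_1W$ vanish or all $X_2W$ vanish.

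The generators $X_2$ produce all variations $\delta p_2=\delta$ with $\delta\cdot p_2=0$. For these, $\delta q=\delta$ and $\delta k=-x\delta-q\,\delta x$. The formulas for $X_1$ follow from those for $X_2$ by $x\to1-x$ and $k\to-k$. Below, $\partial_\nu=\partial/\partial q^\nu$.

### A-3. Three distinct eigenvalues

If all $X_2W$ vanish on $Z$, then for $k\in Z$

$$
(\partial_\nu A_{\mu\sigma})k^\mu k^\sigma-2x(Ak)_\nu=\lambda(k)\left[(1-x)q-k\right]_\nu. \tag{A.3}
$$

Contracting with $q^\nu$ shows that $\lambda(-k)=\lambda(k)$. The odd part of Eq. (A.3) is therefore $2xAk=\lambda k$. Since $kAk=0$ and $k^2\neq0$, we get $\lambda=0$ and $Ak=0$, which is impossible. The same argument applies to $X_1$.

Thus $W$ has the form (A.1) throughout $O$. The vector $u$ belongs to a simple eigenvalue and can locally be chosen smooth.

### A-4. Two equal eigenvalues

If all $X_2W$ vanish on $C_+$, then, using $u\cdot k=1$,

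$$
(\partial_\nu u_\mu-xu_\nu u_\mu)k^\mu=\lambda(k)\left[(1-x)(u\cdot k)q-k\right]_\nu. \tag{A.4}
$$

Write this as $Pk=\lambda(k)Qk$, where $P$ and $Q$ are linear on $q^\perp$ and $Q$ is injective. Any three distinct points of $C_+$ are linearly independent. Hence $Q^{-1}P$ is defined on all of $q^\perp$. It has every point of $C_+$ as an eigenvector, so it is a multiple of the identity. It follows that $\lambda$ is independent of $k$ and

$$
\partial_\nu u_\mu=xu_\mu u_\nu+\lambda\left[(1-x)u_\mu q_\nu-g_{\mu\nu}\right]+q_\mu r_\nu \tag{A.5}
$$

for some vector $r$.

Restricted to $q^\perp$, this reads $\partial_\nu u_\mu=\chi u_\mu u_\nu-\lambda g_{\mu\nu}$ with $\chi=x$. The coefficient $\chi$ is unambiguous, because the two tensors have ranks one and three. For the same reason $u$ is real: if it were imaginary, the real part of the equation would make these tensors proportional.

The four possibilities give the following values of $\chi$.

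| | all $X_2W=0$ | all $X_1W=0$ |
|---|---|---|
| $C_+$ | $x$ | $x-1$ |
| $C_-$ | $-x$ | $1-x$ |

An entry of the first row must equal an entry of the second. For $0<x<1$ this requires $x=1/2$. Therefore $O$ is empty if $m_1\neq m_2$.

For $m_1=m_2$, choose the sign of $u$ so that $\chi=1/2$. By continuity, Eq. (A.5) then holds in a neighborhood. In terms of $B=u+\lambda q$, it becomes

$$
dB_\mu=\tfrac12B_\mu\,(B\cdot dq)+q_\mu\Omega \tag{A.6}
$$

for some one-form $\Omega$. Apply $d$ and contract with a vector $s$ orthogonal to $q$ and $B$. Since $s\cdot dB=0$, only $(s\cdot dq)\wedge\Omega=0$ remains. There are two independent such vectors $s$, so $\Omega=0$.

The direction of $B$ is consequently constant. Writing $B=-c/D$, Eq. (A.6) gives $dD=c\cdot dq/2$, or $D=\alpha+c\cdot q/2$. Then

$$
1-u\cdot k=\frac{\alpha+c\cdot p_1}{D},\qquad 1+u\cdot k=\frac{\alpha+c\cdot p_2}{D},
$$

and $W$ has the form (5).

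### A-5. The common factor

Suppose that $W'/W$ depends on $k$ at some $q$, and hence on an open set of $q$.

- For unequal masses, at least one of $W,W'$ is anisotropic there. This contradicts A-4, applied to that distribution.
- For equal masses, either $W$ is anisotropic somewhere in this set and A-4 gives Eq. (5), or it is isotropic throughout, which is Eq. (5) with $c=0$.

Under the hypotheses of Result 1, we therefore have $W'=e^{G(q)}W$.

By Eq. (7), the Hessian $H$ of $G$ obeys $H(s,t)=0$ whenever $s\cdot p_1=t\cdot p_2=0$. If $s$ is orthogonal to both momenta, $H(s,\cdot)$ vanishes on $p_1^\perp+p_2^\perp$, which is the whole space. As $k$ varies, such vectors span $q^\perp$, so $H=\kappa\,q\otimes q$. The condition now reads $\kappa(p_2\cdot s)(p_1\cdot t)=0$, which gives $\kappa=0$. Thus $G$ is locally a constant plus $b\cdot q$. Since $U$ is connected, Eq. (6) follows.

## Appendix B. Three-body decays

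We call a function on a mass shell *affine* if it equals $\text{const}+b\cdot p$. The two lemmas below are analogues of the classical characterization of collision invariants [17]. Here, however, only one total momentum, or only the mirror transformation, is available. The $p_i$ are linearly independent because the decay is not collinear. We write $T_i=p_i^\perp$ for the tangent spaces of the mass shells.

### B-1. Additive functions at fixed total momentum

*If $\sum_i\varphi_i(p_i)$ is constant on an open part of the phase space at fixed $q$, then locally $\varphi_i=\mathrm{const}+\lambda\cdot p_i$ with a common $\lambda$.*

At each configuration there is a unique Lagrange multiplier $\lambda$ with $d\varphi_i(t)=\lambda\cdot t$ for $t\in T_i$. Differentiating along phase space gives

$$
\delta\lambda\cdot t=H_i(\delta p_i,t),\qquad H_i(s,t)=\nabla^2\varphi_i(s,t)+\frac{\lambda\cdot p_i}{m_i^2}\,s\cdot t, \tag{B.1}
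$$

where $\nabla^2$ is the covariant Hessian on the mass shell.

Take the variation $(s,-s,0)$ with $s\in T_1\cap T_2$. Eq. (B.1) for $i=3$ shows that $\delta\lambda$ annihilates $T_3$. Hence

$$
H_1(s,t)=0\qquad\text{for } s\in T_1\cap T_2,\quad t\in T_1\cap T_3. \tag{B.2}
$$

The normal $n$ to the decay plane lies in both subspaces, and together they span $T_1$. Therefore $H_1(n,\cdot)=0$, so $n$ is an eigenvector of $\nabla^2\varphi_1$.

Rotate the decay slightly about $\mathbf k_1$. This leaves $p_1$ fixed and gives a second eigenvector $n'$, neither parallel nor orthogonal to $n$. The two eigenvalues must agree. Thus $H_1$ is the same for both configurations and annihilates $n$ and $n'$. These vectors span $T_1\cap q^\perp$, so $H_1(s,t)=\kappa(q\cdot s)(q\cdot t)$.

Eq. (B.2) now becomes $\kappa(p_3\cdot s)(p_2\cdot t)=0$, which forces $\kappa=0$. Likewise $H_2=H_3=0$. By Eq. (B.1), $\lambda$ is constant, and the claim follows.

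### B-2. Variation of the total momentum

*If $\sum_if_i(p_i)=\sum_i\tilde f_i(\Pi_qp_i)$ on an open set of $(p_1,p_2,p_3)$, then both sides locally equal $\mathrm{const}+b\cdot q$.*

The variables $p_i$ and $q$ can be varied independently. By B-1, $f_i-\tilde f_i\circ\Pi_q$ is affine for each $q$ near a given $q_0$. Eliminating $\tilde f_i$, we find that $f_i-f_i\circ\Pi_{q_0}\Pi_q$ is affine.

In the rest frame of $q_0$, the product $\Pi_{q_0}\Pi_q$ is a pure boost by twice the rapidity of $q$. Differentiating at $q=q_0$ shows that $Xf_i$ is affine for the three boost generators. By commutation this holds for all Lorentz generators. Every generator is itself a combination of commutators, so $Xf_i$ is in fact linear in $p$.

The Laplacian $\Delta$ on the mass shell is quadratic in the generators and commutes with them. It multiplies linear functions by $3/m_i^2$. Hence $\Delta f_i$ is linear, and

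$$
X\left(f_i-\tfrac13m_i^2\Delta f_i\right)=0
$$

for every $X$. Thus $f_i$ is affine, and so is $\tilde f_i$.

Let their slopes be $b_i$ and $\tilde b_i$. By B-1, $b_i-\Pi_q\tilde b_i$ is independent of $i$. So $b_i-b_j=\Pi_q(\tilde b_i-\tilde b_j)$ for all $q$ near $q_0$. The vector $b_i-b_j$ is then invariant under all small boosts and must vanish.

### B-3. Proof of Result 1

The function $G=\ln(W'/W)$ obeys $X_iX_jG=0$ on $U$ for $i\neq j$. At fixed $q,x_1,x_2$, these derivatives are real-analytic functions of the orientation, because $W$ and $W'$ are positive polynomials in the $\mathbf k_i$. The rotation group is connected, so they vanish for all orientations.

The mirror image is one such orientation, namely the rotation by $\pi$ about $\mathbf n$. Thus $G=\sum_if_i(p_i)$ near any point of $U$, and $G=\sum_i\tilde f_i(p_i)$ near its mirror image. Since $G$ is even under Eq. (12), B-2 gives $G=\text{const}+b\cdot q$ locally. Connectedness of $U$ and analyticity in the orientation give Eq. (6). Eq. (11) then gives $\rho_{00}'=\rho_{00}$.

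## Appendix C. Absorption depending on the decay point

The average defining $\bar N$ leaves the $E_i$ fixed. It turns $J_aJ_b^*$ into a diagonal matrix with equal transverse entries, so

$$
\bar N=3\bar S_L|J_z|^2+\tfrac32\bar S_T\left(|\mathbf J|^2-|J_z|^2\right). \tag{C.1}
$$

The boost to the laboratory gives $k_{iz}=(M/v)(\xi_i-x_i)$. With $R=\bar S_L/\bar S_T$ and $K_{ij}=\mathrm{Re}(F_iF_j^*)/|\mathbf J|^2$, we obtain

$$
\bar N=\tfrac32\bar S_T(\xi)\,|\mathbf J(x)|^2\Big[1+\big(2R(\xi)-1\big)\frac{M^2}{v^2}\sum_{i,j}K_{ij}(x)(\xi_i-x_i)(\xi_j-x_j)\Big]. \tag{C.2}
$$

At $\xi=x$ the bracket equals one and its first derivatives vanish, which gives Eq. (16). The mixed derivative of $\ln\bar N$ at that point is $-2(2R-1)M^2K_{ij}/v^2$. Since $\sum_{ij}K_{ij}\,\mathbf k_i\cdot\mathbf k_j=1$, Eq. (15) follows.

For diagonal $\rho$, the integral in Eq. (13) is symmetric under rotations about $\mathbf q$. Suppose that another set $\varepsilon_i'$ also produces this symmetry. Put $f_i=\ln(\varepsilon_i'/\varepsilon_i)$ and $\mathbf V_i=\mathbf p\times\nabla f_i$. Then $\sum_i\hat{\mathbf q}\cdot\mathbf V_i(\mathbf p_i)=0$.

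Applying B-1 for three independent directions $\hat{\mathbf q}$ gives, locally, $\mathbf V_i=\mathbf a_i+\mathbf eE+\Lambda\mathbf p$, with a common vector $\mathbf e$ and a common matrix $\Lambda$. The identity $\mathbf p\cdot\mathbf V_i=0$ forces $\mathbf a_i=\mathbf e=0$ and makes $\Lambda$ antisymmetric. Hence $f_i$ equals $\mathbf b\cdot\mathbf p$ plus a function of $E$, with a common $\mathbf b$. At fixed $q$, the sum $\sum_if_i$ then depends only on $\xi$ and drops out of Eq. (15).

## Appendix D. Variance of the estimator

The functions $W$ and $w$ and the phase-space measure are mirror symmetric. Therefore

$$
\int\mathcal EW\psi=\int W(w-\rho_{00})=0
$$

by Eq. (11), and Eq. (18) is consistent.

The score of Eq. (17) is $s=h_-[1-\tanh(\eta\cdot h_-)]$, with $\langle ss^T\rangle=I$. Linearizing Eqs. (17) and (18) about the true values gives, to leading order in $\mathcal N^{-1/2}$,

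$$
\hat\rho_{00}-\rho_{00}=\frac{1}{\mathcal N\langle1/\mathcal E_+\rangle}\sum_{\rm events}\left(\psi+g^TI^{-1}s\right). \tag{D.1}
$$

On each mirror pair, $\psi$ is constant and $s$ has zero conditional mean. Thus $\langle\psi s\rangle=0$, and Eq. (19) follows.

In the example, $E_1=\gamma(E^*+vk_{1z})$ with $E^*=Mx_1$ and $\gamma=\omega/M$. Hence

$$
h_-=\gamma vk_{1z}\,(1,\;2\gamma E^*),\qquad h_+=\left(\gamma E^*,\;\gamma^2E^{*2}+\gamma^2v^2k_{1z}^2\right).
$$

For isotropic decays, $\langle(w-\frac13)^2\rangle=\frac{20}{9}$. Since $\mathbf n\perp\mathbf k_1$, we also have $\overline{n_z^2k_{1z}^2}=\mathbf k_1^2/15$. At $\eta=0$ these give

$$
g=-\left\langle(w-\tfrac13)h_+\right\rangle=-\left(0,\;\tfrac29\gamma^2v^2\langle\mathbf k_1^2\rangle\right),\qquad
(I^{-1})_{22}=\frac{3}{4\gamma^4v^2\langle\mathbf k_1^2\rangle\sigma^2}.
$$

Thus $g^TI^{-1}g=v^2\langle\mathbf k_1^2\rangle/(27\sigma^2)$, which yields Eq. (20).
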